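\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\re}{{\mathbb R}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}
\title[Entropy production for generic metrics]{Entropy production in thermostats over generic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold of dimension at least three and let $m$ be large. We show that, for a generic $C^{m+1}$ metric on $M$, every Axiom A Gaussian thermostat with a $C^m$ external field has positive entropy production unless the field has a global potential. Nothing is assumed about curvature, conjugate points or the size of the field, and one residual set of metrics serves for all fields. We also give versions for smooth metrics, and a uniform result near equilibrium which needs no genericity.
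\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian $n$-manifold, let $E$ be a vector field on $M$, and let $\theta$ be the dual 1-form, viewed also as a function on $TM$. The {\it Gaussian thermostat} of the pair $(g,\theta)$ is the flow $\phi$ on the unit sphere bundle $SM$ given by
\[
\frac{D\dot\gamma}{dt}=E(\gamma)-\theta(\dot\gamma)\,\dot\gamma .
\]
It is reversed by the flip $(x,v)\mapsto(x,-v)$. Its generator $\G_E$ has divergence $-(n-1)\theta$ with respect to the Liouville measure $\Theta$. Hence $e^{(n-1)u}\Theta$ is invariant exactly when
\begin{equation}\label{co}
\G_E(u)=\theta .
\end{equation}

An {\it SRB measure} is an ergodic invariant probability measure $\rho$ whose entropy is the sum of its positive Lyapunov exponents. Its {\it entropy production}
\[
e_\phi(\rho)=(n-1)\int_{SM}\theta\,d\rho
\]
is nonnegative \cite{Ru}. It vanishes if $E$ has a global potential, that is, if $\theta$ is exact. Dairbekov and Paternain \cite[Lemma 3.1]{DP2} showed that if $\phi$ is Axiom A and $e_\phi(\rho)=0$, then $\phi$ is a transitive Anosov flow and \eqref{co} has a solution. Their argument produces a continuous solution as soon as the flow is $C^2$.

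Let us call $(g,\theta)$ {\it exceptional} if $\phi$ is Anosov, \eqref{co} has a continuous solution, and $\theta$ is not exact. One would like to know that there are no exceptional pairs. This is true for $n=2$ \cite{DP1}. In any dimension, no closed form $\theta$ is exceptional \cite{BGM,W1,DP2}. For general fields and $n\ge3$, two cases are settled in \cite{DP2}. The first is that of $sE$, where the equilibrium flow is Anosov and $|s|$ lies below a threshold depending on $E$. The second is that of pairs with
\begin{equation}\label{curv}
K_w(\sigma)+\tfrac14|E_\sigma|^2<0
\end{equation}
for all 2-planes $\sigma$. Here $K_w$ is the sectional curvature of the Weyl connection \cite{W2} and $E_\sigma$ is the projection of $E$ to $\sigma$. The later work on thermostats that we know of in this direction, such as \cite{AZ,MP,EM}, concerns surfaces.

Our purpose is to remove both the smallness and the curvature assumption, for all fields at once, when the metric is generic. From now on $n\ge3$, and all metrics and fields have at least a fixed large number of derivatives, depending only on $n$. We do not consider magnetic forces.

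We begin with an auxiliary result, which makes the threshold near equilibrium independent of $E$.

\medskip
\noindent{\bf Theorem A.} {\it If the geodesic flow of $g_0$ is Anosov, then $(g_0,0)$ has a $C^2\times C^1$ neighbourhood containing no exceptional pair.}
\medskip

Let $\cM^{j}$ be the space of $C^j$ metrics on $M$. The following is our main result.

\medskip
\noindent{\bf Theorem B.} {\it There is $m_0=m_0(n)$ such that, for every integer $m\ge m_0$, the metrics $g$ with the following property form a residual subset of $\cM^{m+1}$. Let $E$ be any field of class $C^m$, or merely of Sobolev class $H^m$, whose thermostat is Axiom A, and let $\rho$ be an SRB measure. Then $e_\phi(\rho)=0$ if and only if $E$ has a global potential.}
\medskip

The order of the quantifiers matters. That a generic {\it pair} is not exceptional follows by perturbing the integral of $\theta$ over one closed orbit. In Theorem B the field is chosen after the metric. It may also be as rough as the Christoffel symbols, so it can compensate for perturbations of $g$ at top order.

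Theorem B and its proof have consequences for smooth metrics. Let $\cA$ be the $C^2\times C^1$ open set of pairs whose thermostat is Anosov. For $R>0$, let $\cA_R$ be the closed set of pairs whose open $1/R$-ball lies in $\cA$. Let $\cV$ be the vertical bundle of $\pi:SM\to M$. The thermostat has {\it no conjugate points} if $d(\pi\circ\phi_t)$ is injective on $\cV\oplus\re\G_E$ for $t\ne0$.

\medskip
\noindent{\bf Theorem C.} {\it
\begin{enumerate}
\item Let $m\ge m_0$ and $R>0$. The metrics $g$ which belong to no exceptional pair $(g,\theta)\in\cA_R$ with $\|\theta\|_{H^m}\le R$ form an open dense subset of $\cM^{m+1}$.
\item Let $\mathcal F$ be a countable union of compact sets of smooth vector fields, for example all real analytic or all Gevrey fields. For $g$ in a residual subset of $\cM^\infty$, no $E\in\mathcal F$ gives an exceptional pair.
\item For $g$ in a residual subset of $\cM^\infty$ the following holds. Let $E\neq0$ be any smooth divergence-free field whose thermostat is Anosov, has no conjugate points, and has weak stable and unstable bundles transversal to $\cV$. Then every SRB measure has positive entropy production.
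\end{enumerate}}
\medskip

Whether exceptional pairs exist over non-generic metrics remains open; see Section \ref{sfinal}.

Theorem A comes from a Pestov type identity and a Riccati inequality, in the tradition of \cite{DS,DP1,DP2}. The proof of Theorem B uses no such identity. We add rapid oscillations to $g$ and show that no response of $E$ can keep \eqref{co} solvable. An oscillation creates a singularity of $u$, which hyperbolicity amplifies without bound unless it is cancelled. Cancellation may take place at a conjugate point, as happens for X-ray transforms \cite{MSU}. We exclude this almost everywhere, and for all $E$, by a condition on the jets of $g$. It may also take place on the spot, through an oscillation of $E$. We exclude this by linear algebra.

Generic injectivity theorems for X-ray transforms are proved in \cite{FSU} and, for Anosov metrics of finite regularity, in \cite{CL}. They do not apply here, because our curves depend on the unknown form $\theta$. We do use the computation of the normal operator in \cite{FSU}, and the defect measures of G\'erard and Tartar \cite{Ge,Ta}. Our regularity result for $u$ is related to the Sobolev estimates in \cite{Gu,GGP}. Conditions on jets similar to ours appear in \cite{KM,Ma,MW}.

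\section{Thermostats close to equilibrium}

\subsection{The first integral}
The Weyl connection
\[
\nabla^w_ab=\nabla_ab+\theta(a)b+\theta(b)a-g(a,b)E
\]
is torsion-free and satisfies $\nabla^wg=-2\theta\otimes g$. It does not change when $(g,\theta)$ is replaced by $(e^{2\varphi}g,\theta-d\varphi)$. Its geodesics are the reparametrized trajectories of the thermostat \cite{W2}, and along them $(\log|\dot\gamma|)'=-\theta(\dot\gamma)$. Extend $u$ to $TM\setminus0$ with degree $0$. Then \eqref{co} says that
\[
F(x,v)=e^{u(x,v)}|v|
\]
is constant along Weyl geodesics.

Let $Z(x,v)\perp v$ be the gradient of $u$ along the fibres of $SM$. If $Z\equiv0$, then $u$ is a function on $M$ and $\theta=du$. So $Z\not\equiv0$ for an exceptional pair.

We shall use the smooth Liv\v sic theorem \cite{LMM,Jo} in this form: for a transitive Anosov vector field and a right-hand side, both of class $C^q$, a continuous solution of the cohomological equation is $C^{q-1}$.

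\subsection{Proof of Theorem A}
Suppose \eqref{co} holds. The Weyl geodesic flow on $\{F=1\}$ corresponds to the flow of $e^{-u}\G_E$ on $SM$, so it preserves $\nu=e^{nu}\Theta$. Along a Weyl geodesic with velocity $v$, the inner product $\langle\cdot,\cdot\rangle=g/|v|^2$ is parallel. We write $\|\cdot\|$ for its norm and denote $\nabla^w_v$ by a prime. The vertical differential of $\log F$ is $p=\langle v+\hat Z,\cdot\rangle$, where $\hat Z=|v|Z(x,v/|v|)$.

Let $q$ be the horizontal differential of $\log F$ with respect to $\nabla^w$. For every Jacobi field $J$, the function $q(J)+p(J')$ is constant. Since $J''=-R^w(J,v)v$, this gives $p'=-q$ and
\[
p''+p(R^w(\cdot,v)v)=0 .
\]
From $\nabla^wg=-2\theta\otimes g$ we get $\langle R^w(a,b)v,v\rangle=d\theta(a,b)$. Evaluating the displayed equation on $\hat Z$ therefore yields
\[
\langle \hat Z''+R^w(\hat Z,v)v,\hat Z\rangle=d\theta(v,\hat Z).
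\]
The $\nu$-integral of the right-hand side is $\int_{SM}e^{(n-2)u}d\theta(v,Z)\,d\Theta$. On each fibre this integrand is the derivative of $e^{(n-2)u}/(n-2)$ along the rotation field $v\mapsto(\iota_vd\theta)^\sharp$, so the integral is zero.

Let $U$ be a $C^1$ field of symmetric endomorphisms of $v^\perp$. Integrating by parts and using $\int\langle U\hat Z,\hat Z\rangle'\,d\nu=0$, we obtain
\[
\int\|\hat Z'-U\hat Z\|^2\,d\nu=\int\big\langle\big(U'+U^2+R^w(\cdot,v)v\big)\hat Z,\hat Z\big\rangle\,d\nu .
\]
Thus $Z\equiv0$ whenever some $U$ makes the quadratic form on the right negative definite. Under \eqref{curv}, for instance, $U=0$ does so.

For an Anosov geodesic flow, the stable and unstable bundles give continuous symmetric solutions $U^s,U^u$ of the Riccati equation, with $U^u-U^s$ invertible \cite{Kl,Eb}. Their average $U$ satisfies
\[
U'+U^2+R(\cdot,v)v=-\tfrac14(U^u-U^s)^2<0
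\]
(compare \cite{EM} for surfaces). Mollification approximates $U$ and $U'$ uniformly, so we may take $U$ to be $C^1$ with the strict inequality intact. Extend $U$ homogeneously to $TM\setminus0$, as a symmetric bilinear form, and restrict it to the spaces $v^\perp$ of a nearby metric. The inequality then persists under $C^2\times C^1$ small perturbations of $(g_0,0)$. \qed

\section{Generic metrics}

\subsection{The setting}
To compare different metrics, fix a smooth background metric $\bar g$. Let $\pi:N\to M$ be its unit sphere bundle, with the Sasaki metric, and let $\bar X$ be its geodesic vector field. On both $M$ and $N$ we put $\Lambda=(1+\bar\nabla^*\bar\nabla)^{1/2}$ and $\|\cdot\|_s=\|\Lambda^s\cdot\|_{L^2}$. Lengths of covectors refer to these background metrics.

Write $\nabla^w=\bar\nabla+\Gamma$. The tensor $\Gamma$ is linear in $(\bar\nabla g,\theta)$, with coefficients that are smooth functions of $g$. Weyl geodesics parametrized by $\bar g$-length define a flow on $N$, which is a time change of the thermostat. From now on $\phi$ denotes this flow, $X$ its generator, and $\cV$ the vertical bundle of $N$. The field $\bar X-X$ is vertical, and equals the component of $\Gamma(v,v)$ that is $\bar g$-orthogonal to $v$.

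Put $y=\log F|_N$. Equation \eqref{co} becomes
\begin{equation}\label{eqy}
Xy=\bar g(\Gamma(v,v),v).
\end{equation}
We call $(g,\theta,y)$ a {\it solution} if \eqref{eqy} holds and $X$ is Anosov. In that case $\phi$ preserves a continuous positive density. Hence it is transitive, and the Jacobians of $\phi_t$ are bounded uniformly in $t$. For a tensor $\dot\Gamma$ of the same type as $\Gamma$ we set
\[
W(x,v)\dot\Gamma=d_v\log F\big(\dot\Gamma(v,v)\big),
\]
where $d_v$ is the vertical differential.

Let $\Phi_t=(d\phi_t^{\top})^{-1}$ be the lift of $\phi_t$ to $T^*N$, and let
\[
\cC=\{(x,v,\xi):\ (x,v)\in N,\ \xi\in T_x^*M\setminus0,\ \xi(v)=0\}.
\]
Through $\pi^*$ we identify $\cC$ with the set of nonzero covectors annihilating $\cV\oplus\re X$. Since $\cV+[X,\cV]+\re X=TN$, the generator of $\Phi$ is nowhere tangent to $\cC$. We say that $\zeta\in\cC$ is {\it free} if
\[
\Phi_t\zeta\notin\cC\ \text{ for all } t\ne0,\qquad |\Phi_t\zeta|\to\infty\ \text{ as } t\to\pm\infty .
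\]
The second condition means that $\zeta$ annihilates neither the stable bundle $E^s$ nor the unstable bundle $E^u$.

We recall the definition of defect measures \cite{Ge,Ta}. Suppose that sections $f_j$ of a Hermitian bundle over $M$ tend weakly to $0$ in $L^2$. Along a subsequence there is a measure $\mu$ on the unit cotangent bundle, with values in nonnegative Hermitian endomorphisms, such that
\[
(Pf_j,f_j)_{L^2}\to\int\operatorname{tr}(p\,d\mu)
\]
for every classical pseudodifferential operator $P$ of order $0$ with principal symbol $p$. The sequence $Pf_j$ has defect measure $p\mu p^*$, and $\mu=0$ if and only if $f_j\to0$ strongly.

Theorems B and C rest on three propositions. The first two are proved in Section \ref{ssing} and the third in Section \ref{sfree}.

\begin{Proposition}\label{reg}
If $(g,\theta,y)$ is a solution with $g\in C^{m+1}$, $\theta\in H^m$ and $m\ge m_0$, then $y\in H^{m+1/2}$.
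\end{Proposition}

\begin{Proposition}\label{defect}
Let $k\ge m_0$. Let $(g_j,\theta_j,y_j)$ and $(g,\theta,y)$ be solutions such that $(\Gamma_j,y_j)\to(\Gamma,y)$ weakly in $H^{k-1}$ and $b_j=\|\Gamma_j\|_k+\|y_j\|_{k+1/2}$ is finite. Consider two cases:
\begin{enumerate}
\item[(a)] $b_j$ is bounded, and $f_j=\Lambda^k(\Gamma_j-\Gamma)$;
\item[(b)] $b_j\to\infty$, and $f_j=\Lambda^k\Gamma_j/b_j$.
\end{enumerate}
Let $\mu$ be a defect measure of $f_j$. Define a measure on $\cC\cap\{|\xi|=1\}$ by
\[
d\kappa=W(x,v)\,d\mu(x,\xi)\,W(x,v)^*\,dv,
\]
where $dv$ is surface measure on the great sphere $\xi(v)=0$. Then the set of free covectors of $X$ is $\kappa$-null. In case {\rm(b)}, moreover, $\mu\neq0$.
\end{Proposition}

\begin{Proposition}\label{free}
There is a dense set of $g\in\cM^\infty$ such that, for every $\theta$ with $(g,\theta)\in\cA$, Lebesgue almost every covector in $\cC$ is free.
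\end{Proposition}

To apply Proposition \ref{defect} we need the symbol of $\Gamma$. Let $\xi(v)=0$. Substituting $(i\xi\otimes h,a)$ for $(\bar\nabla g,\theta)$ in the expression for $\Gamma$ gives a tensor with
\[
\dot\Gamma(v,v)=-\tfrac i2h(v,v)\xi^\sharp+2a(v)v-g(v,v)a^\sharp ,
\]
indices being raised with $g$. Rescale $v$ so that $g(v,v)=1$, which multiplies $W$ by a positive number. Then $d_v\log F=g(v+Z,\cdot)$, and so
\begin{equation}\label{symbol}
W\dot\Gamma=a(v-Z)-\tfrac i2h(v,v)\,\xi(Z).
\end{equation}
The next lemma says that the first term cannot always cancel the second.

\begin{Lemma}\label{alg}
Fix $(x,\xi)$, let $S$ be the $g$-unit sphere of $\ker\xi$, and put $z=\xi(Z)|_S$. Suppose that for every real quadratic form $h$ there is a real covector $a$ with $h(v,v)z(v)=a(v-Z)$ on $S$. Then $z\equiv0$.
\end{Lemma}

\begin{proof}
Otherwise $z\ne0$ on an open subset of $S$, and the functions $hz$ form a space of dimension $n(n-1)/2\ge n$. This space is contained in the space of functions $a(v-Z)$, which has dimension at most $n$. So the two coincide, and each component of $v-Z$ is $z$ times a quadratic form. Hence $1=g(v-Z,v)=z(v)c(v)$ for a cubic form $c$. But $c$ is odd and $S$ is connected, so $c$ has a zero.
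\end{proof}

\subsection{Proof of Theorem B}
Let $\cB_R$ be the set of $g\in\cM^{m+1}$ occurring in a solution $(g,\theta,y)$ with
\begin{equation}\label{bounds}
(g,\theta)\in\cA_R,\quad \|\theta\|_m\le R,\quad \|y\|_{m+1/2}\le R,\quad \max|Z|\ge1/R .
\end{equation}
By Proposition \ref{reg}, every metric in an exceptional pair with $\theta\in H^m$ lies in $\cB_R$ for some integer $R$.

Suppose that $g_j\in\cB_R$ converge in $C^m$ to $g\in\cM^{m+1}$. A subsequence of the corresponding $(\theta_j,y_j)$ converges weakly in $H^m\times H^{m+1/2}$, hence in $C^1$. The limit satisfies \eqref{eqy} and \eqref{bounds}. In particular $\cB_R$ is closed, and it suffices to show that it has empty interior.

Assume the contrary, and choose a smooth $g$ in the interior as in Proposition \ref{free}. We construct smooth symmetric tensors $h_j$ such that:
\begin{itemize}
\item $g+h_j\in\cB_R$, $h_j$ is bounded in $C^{m+1}$, and $h_j\to0$ in $C^m$;
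\item the defect measure of $\Lambda^{m+1}h_j$ has a density which is positive definite almost everywhere.
\end{itemize}
Up to a null set, split $M$ into finitely many disjoint open sets, each relatively compact in a chart. On each cube of a fine grid that lies in one of these sets, put
\[
\varepsilon\lambda^{-m-1}\chi(x)\cos(\lambda\,\xi\cdot x)\,h .
\]
Here $\chi$ is a fixed bump function rescaled to the cube, and $\xi,h$ are constants of Euclidean length one which depend on the cube. For large $\lambda$, the $C^{m+1}$ norm is at most $C\varepsilon$ with $C$ independent of the grid, so we can fix $\varepsilon$ small. As $\lambda\to\infty$, the defect measure on the cube is $c(x,\xi)\chi^2\,h\otimes h\,dx\,(\delta_\xi+\delta_{-\xi})$, where $c$ is positive, continuous and independent of the grid. Now let the mesh tend to zero, with the pairs $(\xi,h)$ becoming equidistributed over every open set. A diagonal sequence has the required properties.

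Choose $(\theta_j,y_j)$ for $g+h_j$ as in \eqref{bounds}, and pass to a weak limit $(\theta,y)$ as above. Passing to a further subsequence, let $\mathbf M(x,\xi)$ be the density of the absolutely continuous part of the joint defect measure of
\[
\big(\Lambda^{m+1}h_j,\ \Lambda^m(\theta_j-\theta)\big).
\]
The coefficients in the expression for $\Gamma_j$ converge in $C^m$. So, up to a term tending to $0$ in $L^2$, the sequence $f_j=\Lambda^m(\Gamma_j-\Gamma)$ is the image of this pair under an operator of order $0$ with symbol $(h,a)\mapsto\dot\Gamma$.

Apply Proposition \ref{defect}(a) with $k=m$, together with Proposition \ref{free}. For almost every $(x,\xi)$, the functional \eqref{symbol} vanishes on the range of $\mathbf M(x,\xi)$ for almost every unit $v\in\ker\xi$, and so by continuity for all such $v$. The $h$-block of $\mathbf M$ is invertible, so the range of $\mathbf M$ projects onto the space of all complex $h$. Taking real and imaginary parts, we see that the hypothesis of Lemma \ref{alg} holds for almost every $(x,\xi)$.

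By continuity, $\xi(Z(x,v))=0$ whenever $\xi(v)=0$. Since $Z\perp v$, this forces $Z\equiv0$, contrary to \eqref{bounds}. \qed

\subsection{Proof of Theorem C}
(1) Let $\cE^m_R\subset\cM^{m+1}$ be the complement of the set in question. It is meagre by the proof of Theorem B, so we need only show that it is closed.

Let $g_j\to g$, with exceptional pairs $(g_j,\theta_j)\in\cA_R$ and $\|\theta_j\|_m\le R$. Let $\theta$ be a weak limit of a subsequence of $\theta_j$. Then $(g,\theta)\in\cA_R$ and $\|\theta\|_m\le R$. By structural stability the limit flow is transitive, and each of its closed orbits is a limit of closed orbits of the approximating flows. So $\theta$ integrates to zero over closed orbits, and \eqref{co} is solvable by Liv\v sic's theorem.

If $\theta=d\varphi$, then $e^{2\varphi}g$ has Anosov geodesic flow, and the exceptional pairs $(e^{2\varphi}g_j,\theta_j-d\varphi)$ contradict Theorem A. Hence $(g,\theta)$ is exceptional.

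\smallskip
(2) Every nonempty open subset of $\cM^\infty$ contains all smooth metrics in some ball of $\cM^{m+1}$ with $m\ge m_0$. By (1), a set $\mathcal S\subset\cM^\infty$ is therefore nowhere dense if it satisfies the following condition:
\begin{quote}
$(*)$ for each $m\ge m_0$ and each ball $B\subset\cM^{m+1}$, there is $R'$ with $\mathcal S\cap B\subset\cE^m_{R'}$.
\end{quote}
Condition $(*)$ holds for the set of metrics that have an exceptional pair in $\cA_R$ with $E$ in a given compact set of smooth fields. This proves (2).

\smallskip
(3) Let $\cA'\subset\cA$ consist of the pairs satisfying the dynamical hypotheses in (3). These hypotheses say exactly that all of $\cC$ is free.

The set $\cA'$ is open. Indeed, transversality is an open condition. Returns of $\cC$ to itself are excluded for small $|t|$, uniformly near a given pair, because the generator of $\Phi$ is not tangent to $\cC$. They are excluded for large $|t|$ because $\Phi_t\cC$ then lies in a thin cone about the annihilator of a weak bundle, and this cone misses $\cC$. The remaining times form a compact set. Define $\cA'_R$ from $\cA'$ as $\cA_R$ was defined from $\cA$.

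Consider the smooth solutions with $E\ne0$ divergence-free, $(g,\theta)\in\cA'_R$ and $\|\theta\|_{m_0},\|y\|_{m_0}\le R$. Such forms $\theta$ are not exact. It suffices to verify $(*)$ for the set of their metrics. So we must bound $\theta$ in $H^m$ when $g$ is bounded in $C^{m+1}$.

Suppose inductively that $\theta$ and $y$ are bounded in $H^{k-1}$, where $m_0<k\le m$. If they are not bounded in $H^k$, we can extract a sequence as in Proposition \ref{defect}(b), whose limit pair lies in $\cA'_R$. All covectors in $\cC$ are free for the limit, so $\kappa=0$. The contribution of $\bar\nabla g_j$ to $f_j$ tends to $0$ in $L^2$.

Write the defect measure of $\Lambda^k\theta_j/b_j$ as a density times its trace. By \eqref{symbol} and the divergence condition, at almost every $(x,\xi)$ for this trace, each covector $a$ in the range of the density satisfies
\[
a^\sharp\in\ker\xi,\qquad a(v-Z)=0\ \text{ for all $g$-unit } v\in\ker\xi .
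\]
These conditions force $a=0$. To see this we may take $a$ real. At a maximum point of $e^{u}a(v)$ on the unit sphere of $\ker\xi$, we have $a^\sharp=a(v)(v-Z^\top)$, where $Z^\top$ is the projection of $Z$ to $\ker\xi$. Thus $a(a^\sharp)=a(v)\,a(v-Z)=0$.

It follows that $\mu=0$, which contradicts Proposition \ref{defect}. This completes the induction. \qed

\section{Singularities of the cohomological equation}\label{ssing}

The calculus of classical pseudodifferential operators will be used with non-smooth symbols and changes of variables. We need it only for orders and Sobolev indices in $[-2,2]$, and only modulo terms of one order lower. In this range it requires a number of derivatives depending only on $n$; see \cite{Ty}. Fix $r=r(n)$ so large that $\Gamma,y\in C^r$ suffices, both here and in Section \ref{sfree}. The pseudodifferential operators below then depend continuously, in operator norm, on $(\Gamma,y)\in C^r$.

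Put $k_0=r+n+7$ and $m_0=k_0+n$. For $k\ge k_0$, the space $H^{k-1}$ on $M$ or on $N$ embeds compactly in $C^{r+1}$. Taking $r\ge n$, it also embeds in $C^{\lfloor(k+3)/2\rfloor}$.

\subsection{The differentiated equation}
Consider a solution with $\Gamma\in H^k$ and $y\in H^{k-1}$, where $k\ge k_0$. By a {\it remainder} we mean an expression which, in local coordinates, is a sum with smooth coefficients of terms
\[
\partial^\alpha\Gamma,\quad\partial^\beta y,\quad\partial^\alpha\Gamma\,\partial^\beta y,\qquad |\alpha|,|\beta|\le k-1,\quad|\alpha|+|\beta|\le k+1 .
\]
In each product one factor has at most $(k+1)/2$ derivatives, and so is $C^1$. Hence a remainder $\cR$ satisfies
\begin{equation}\label{rem}
\|\cR\|_{s+1}\le C\big(1+\|\Gamma\|_{k+s}+\|y\|_{k+s}\big),\qquad s=-1,0,
\end{equation}
where $C$ depends only on a bound for $(\Gamma,y)$ in $H^{k-1}$.

Differentiating \eqref{eqy} shows that $X\partial^\beta y$ is a remainder for $|\beta|\le k-1$. Now differentiate \eqref{eqy} $k$ times. The terms with at least $k$ derivatives on $y$ make up a Lie derivative. The terms with $k$ derivatives on $\Gamma$ have coefficient $W$. All other terms are remainders, and by the first observation so is the effect of passing to covariant derivatives. Thus
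\begin{equation}\label{lie}
L_X\bar\nabla^ky=W\,\pi^*\bar\nabla^k\Gamma+\cR,\qquad \iota_X\bar\nabla^ky=\cR'
\end{equation}
with remainders $\cR,\cR'$.

Put $w=\Lambda^ky$ and $f=\Lambda^k\Gamma$. The operator $Q=\bar\nabla^k\Lambda^{-k}$ on $N$ has order $0$ and symbol $(i\zeta/|\zeta|)^{\otimes k}$. Define
\[
\cT_t=Q^*\phi_t^*Q,\qquad I_\chi f=\int\chi(t)\,\cT_t(W\pi^*f)\,dt ,
\]
and write $I_{[a,b]}$ when $\chi$ is the indicator function of $[a,b]$. By the change of variables formula, $\cT_t=C_t\phi_t^*$, where $C_t$ has order $0$ and principal symbol $(|\zeta|/|\Phi_t\zeta|)^k$.

If $B$ is a pseudodifferential operator on $N$ with principal symbol $b$, then $B\pi^*$ is locally a family of pseudodifferential operators on $M$. It is parametrized by $v$ and has principal symbol $b(x,v,\pi^*\xi)$. Since $|\pi^*\xi|=|\xi|$, the tensors $W\pi^*\bar\nabla^k\Gamma$ and $Q(W\pi^*f)$ differ by an operator of order $-1$ applied to $f$. Integrating \eqref{lie} along the flow and applying $Q^*$, we get
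\begin{equation}\label{main}
\cT_bw-\cT_aw=I_{[a,b]}f+\cR_{a,b},\qquad \iota_XQw=\cR',
\end{equation}
where $\cR_{a,b}$ obeys \eqref{rem} for fixed $a,b$.

\subsection{Two estimates}

\begin{Lemma}\label{contr}
For a given solution there is $C_0$ with the following property. Let $A$ have order $0$ and principal symbol $a$, with $|a|\le1$. Suppose $|\Phi_t\zeta|\ge L|\zeta|$ on the support of $a$, where $L\ge1$. Then for $|\sigma|\le1$ and all $w\in H^\sigma$,
\[
\|A\cT_tw\|_\sigma\le C_0L^{-1}\|w\|_\sigma+C_{A,t,L}\|w\|_{\sigma-1/2}.
\]
For fixed $A,t,L$, the same inequality holds for all solutions sufficiently $C^r$-close to the given one.
\end{Lemma}

\begin{proof}
The operator $\cT_t^*A^*\Lambda^{2\sigma}A\cT_t$ is pseudodifferential of order $2\sigma$. Its principal symbol at $\Phi_t\zeta$ is a Jacobian of the flow times
\[
|a(\zeta)|^2\big(|\zeta|/|\Phi_t\zeta|\big)^{2k+2\sigma}|\Phi_t\zeta|^{2\sigma}\le L^{-2}|\Phi_t\zeta|^{2\sigma}.
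\]
Take $C_0^2$ to be twice the supremum of the Jacobians, and apply G\aa rding's inequality.
\end{proof}

Fix a small $\delta>0$. Call a real function $\chi$ {\it admissible} if it is supported in an interval of length $6\delta$ and is smooth except for at most one jump.

\begin{Lemma}\label{normal}
Let $\chi$ be admissible and let $A$ have order $0$ and principal symbol $a$. Then $P=I_\chi^*A^*\Lambda AI_\chi$ is a pseudodifferential operator of order $0$ on $M$. Its principal symbol at a unit covector $(x,\xi)$ is
\[
\int_{\xi(v)=0}\int\chi(s)^2\,\omega_s(\zeta)\,|a(\Phi_{-s}\zeta)|^2\,ds\ W^*W\,dv,\qquad\zeta=(x,v,\xi),
\]
where $\omega>0$ is continuous and independent of $\chi$ and $A$. In particular, each $I_{[a,b]}:L^2(M)\to H^{1/2}(N)$ is bounded.
\end{Lemma}

\begin{proof}
We have $\cT_s^*A^*\Lambda A\cT_{s+t}=B_{s,t}\phi_t^*$ with $B_{s,t}$ of order $1$. The principal symbol of $B_{s,0}$ at a unit covector $\zeta$ is a Jacobian times $|\Phi_{-s}\zeta|^{2k+1}|a(\Phi_{-s}\zeta)|^2$. Let $\pi_*$ denote integration over the fibres. In local trivializations,
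\[
P=\int\pi_*B_t\phi_t^*\pi^*\,dt,\qquad B_t=\int\chi(s)\chi(s+t)\,W^*B_{s,t}\,(W\circ\phi_t)\,ds .
\]
The family $B_t$ is continuous, vanishes for $|t|\ge6\delta$, and is regular on each side of $t=0$.

Write $B_t\phi_t^*=\phi_t^*B_t'$, and let $b_t(x,v,\xi)$ be the full symbol of $B_t'\pi^*$. The full symbol of $P$ is
\[
\iint e^{i\xi\cdot z}\,b_t(\phi_t(x,v),\xi)\,dt\,dv,\qquad z=\pi\phi_t(x,v)-x=tv+O(t^2).
\]
We proceed as in \cite[Section 4]{FSU}. Since $\delta$ is small, for each sign of $t$ the map $(t,v)\mapsto(|z|,z/|z|)$ is a diffeomorphism up to $t=0$. So the integral is the Fourier transform in $z$ of $|z|^{1-n}$ times a compactly supported amplitude. This amplitude is regular in polar coordinates and is a classical symbol of order $1$ in $\xi$.

Expanding the amplitude at $|z|=0$ gives a classical symbol of order $0$. The two signs of $t$ combine to give the leading term $2\pi|\xi|^{-1}\int_{\xi(v)=0}b_0\,dv$, which is the stated formula. For the last assertion, take $A=1$ and write the indicator function of $[a,b]$ as a finite sum of admissible functions.
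\end{proof}

\subsection{Proof of Proposition \ref{reg}}
We have $\Gamma\in H^m\subset C^{m-n}$, so $y\in C^{m-n-1}$ by the smooth Liv\v sic theorem. By induction over $k=m-n,\dots,m$, it suffices to show that $\Gamma\in H^k$ and $y\in H^{k-1}$ imply $y\in H^{k+1/2}$.

Let $L=4C_0$. As $X$ is Anosov, for large $T$ the three open cones
\[
\{|\Phi_T\zeta|>L|\zeta|\},\qquad\{|\Phi_{-T}\zeta|>L|\zeta|\},\qquad\{\zeta(X)\ne0\}
\]
cover $T^*N\setminus0$. Choose a subordinate pseudodifferential partition of unity $A_++A_-+A_0=1$, and put
\[
\cL=A_+\cT_T+A_-\cT_{-T}.
\]
By Lemma \ref{contr}, $\cL$ has essential norm at most $1/2$ on $H^\sigma$ for $|\sigma|\le1$. So $1-\cL$ is Fredholm of index zero on each of these spaces.

As $\sigma$ increases, the kernel of $1-\cL$ can only shrink and the annihilator of its range can only grow. Since the index is constant, neither changes. Consequently, for $-1\le\sigma\le\sigma'\le1$,
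\begin{equation}\label{hypo}
w\in H^\sigma,\ \ (1-\cL)w\in H^{\sigma'}\quad\Longrightarrow\quad w\in H^{\sigma'} .
\end{equation}

The symbol of $\iota_XQ$ is injective where $\zeta(X)\ne0$, and $\cT_0-1$ has order $-1$. Hence there are operators $B$ of order $0$ and $B'$ of order $-1$ such that
\begin{equation}\label{param}
1-\cL=B\,\iota_XQ+A_+(\cT_0-\cT_T)+A_-(\cT_0-\cT_{-T})+B' .
\end{equation}
Apply this to $w=\Lambda^ky\in H^{-1}$. By \eqref{main}, Lemma \ref{normal} and \eqref{rem} with $s=-1$, we get $(1-\cL)w\in L^2$. So $w\in L^2$ by \eqref{hypo}. Now \eqref{rem} with $s=0$ gives $(1-\cL)w\in H^{1/2}$, and so $w\in H^{1/2}$. \qed

\subsection{Proof of Proposition \ref{defect}}
Put $w_j=\Lambda^k(y_j-y)$ in case (a) and $w_j=\Lambda^ky_j/b_j$ in case (b). Then $w_j\to0$ weakly in $H^{1/2}$ and $f_j\to0$ weakly in $L^2$. Also $(\Gamma_j,y_j)\to(\Gamma,y)$ in $C^r$. We mark the operators of the $j$-th solution with a superscript. We claim that for fixed $a,b$,
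\begin{equation}\label{approx}
\cT^j_bw_j-\cT^j_aw_j-I^j_{[a,b]}f_j\to0,\qquad\iota_{X_j}Qw_j\to0\qquad\text{in }H^{1/2}.
\end{equation}

In case (b), the remainders in \eqref{main} are $O(1)$ in $L^2$ and $O(b_j)$ in $H^1$. They are therefore $o(b_j)$ in $H^{1/2}$, which gives the claim.

In case (a), subtract \eqref{main} for the limit from \eqref{main} for the $j$-th solution. The operators $\cT^j_t$, $I^j_{[a,b]}$ and $\iota_{X_j}Q$ are uniformly bounded into $H^{1/2}$ and converge on smooth functions, so they converge strongly. The remainders are bounded in $H^1$ and converge as distributions to those of the limit, so they converge in $H^{1/2}$. This proves \eqref{approx}.

Let $K$ be a compact set of free unit covectors, and let $L\ge1$. Let $K'$ be the cone over $\bigcup_{|s|\le\delta}\Phi_s(K)$. The restrictions of the covectors in $K$ to $E^s$ and to $E^u$ are bounded away from zero. So for some $T>3\delta$ we have, on $K'$,
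\[
|\Phi_{\pm T}\zeta|>L|\zeta|,\qquad\Phi_t\zeta\notin\cC\quad\text{for }2\delta\le|t|\le T .
\]
Both conditions persist on a conic neighbourhood of $K'$. Choose $A$ of order $0$ whose principal symbol $a$ is supported in this neighbourhood, with $0\le a\le1$ and $a=1$ on $K'$.

Write the indicator function of $[-T,T]$ as a finite sum of admissible functions. One of them, $\chi_0$, equals $1$ on $[-2\delta,2\delta]$, and the others are supported in $2\delta\le|t|\le T$. By Lemma \ref{normal}, for each of these functions $\chi$,
\[
\|AI_\chi^jf_j\|_{1/2}^2\to\iint\chi(s)^2\omega_s(\zeta)\,a(\Phi_{-s}\zeta)^2\,ds\,d\kappa(\zeta).
\]
For $\chi\neq\chi_0$ the limit is zero. For $\chi_0$ it is at least $c\,\kappa(K)$, with $c>0$ independent of $L$. Hence \eqref{approx} and Lemma \ref{contr} give
\[
\sqrt{c\,\kappa(K)}\le\limsup_j\|A\cT^j_Tw_j-A\cT^j_{-T}w_j\|_{1/2}\le\frac{2C_0}{L}\sup_j\|w_j\|_{1/2}.
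\]
Letting $L\to\infty$, we get $\kappa(K)=0$. The set of free covectors is Borel and $\kappa$ is inner regular, so the first assertion follows.

Finally, suppose that $\mu=0$ in case (b), so that $f_j\to0$ in $L^2$. For large $j$, identity \eqref{param} holds for the $j$-th solution with the same $A_\pm$ and with uniformly bounded $B,B'$. Together with \eqref{approx} and Lemma \ref{contr}, it gives
\[
\|w_j\|_{1/2}\le\tfrac12\|w_j\|_{1/2}+o(1).
\]
This is incompatible with $\|f_j\|_0+\|w_j\|_{1/2}=1$. \qed

\section{Free covectors}\label{sfree}

\subsection{Conditions on jets}
Recall that two torsion-free connections are {\it projectively equivalent} if their difference has the form $(a,b)\mapsto\Upsilon(a)b+\Upsilon(b)a$ for a 1-form $\Upsilon$. An equation holds {\it to order $l$} at a point if its two sides have the same $l$-jet there.

\begin{Lemma}\label{jets}
There are $l=l(n)$ and a dense set of $g\in\cM^\infty$ for which none of the following exists at any point $x$:
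\begin{enumerate}
\item[(i)] a germ of hypersurface which is umbilic to order $l$;
\item[(ii)] a germ of diffeomorphism $\psi$, with $\psi(x)\ne x$, such that $\psi^*g$ is conformal to $g$ to order $l$;
\item[(iii)] a germ of diffeomorphism $\psi$, with $\psi(x)\ne x$, such that $g$ and $\psi^*g$ are not proportional at $x$ but admit Weyl connections which are projectively equivalent to order $l$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In coordinates, each condition defines a semialgebraic set of $(l+1)$-jets of $g$, at one point or at two distinct points. By the multijet transversality theorem \cite{GG}, it suffices to show that these sets have codimension greater than $2n$. We show that the codimensions tend to infinity with $l$.

For the hypersurface $\{x_n=0\}$, umbilicity prescribes the trace-free part of $(\partial_ng_{ij})_{i,j<n}$ in terms of the values of $g$ along the hypersurface. To order $l$, this imposes
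\[
\Big(\frac{n(n-1)}2-1\Big)\binom{l+n-1}{n-1}\ \ge\ 2\binom{l+n-1}{n-1}
\]
independent conditions. The $(l+2)$-jet of a hypersurface depends on at most $\binom{l+n+1}{n-1}$ parameters. This settles (i).

For (ii) and (iii), put $d=l^n/n!$ and count parameters up to $O(l^{n-1})$. Fix the jet of $g$ at $\psi(x)$. The jet of $\psi$ depends on $nd$ parameters, and it determines the jet of $g'=\psi^*g$ at $x$. We claim that, once $g'$ is given, the jet of $g$ at $x$ depends on at most $d$ parameters. This suffices, because $n+1<n(n+1)/2$.

The claim is clear in case (ii). In case (iii), let $\nabla'$ be the Levi-Civita connection of $g'$. Projective equivalence and $\nabla^wg=-2\theta\otimes g$ give, to order $l$,
\begin{equation}\label{proj}
(\nabla'_ag)(b,b)=\ell(a)g(b,b)+g(a,b)\alpha(b)+g'(a,b)\beta(b)
\end{equation}
for some 1-forms $\ell,\alpha,\beta$. The endomorphism $g^{-1}g'$ is not scalar at $x$. So after renumbering, the hyperplane $\Pi$ spanned by $\partial_2,\dots,\partial_n$ contains a vector which is not an eigenvector.

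At $x$, the right-hand side of \eqref{proj} for $a\in\Pi$ depends injectively on $(\ell|_\Pi,\alpha,\beta)$. Indeed, suppose that it vanishes. Choosing $b\ne0$ orthogonal to $a$ for both metrics gives $\ell(a)=0$. If $a$ is not an eigenvector, the linear forms $g(a,\cdot)$ and $g'(a,\cdot)$ are independent, so $\beta$ is a multiple of $g(a,\cdot)$. Such $a$ fill a nonempty open subset of $\Pi$, and $\dim\Pi\ge2$. Hence $\beta=0$, and then $\alpha=0$.

Thus the equations with $a\in\Pi$ express $\alpha$ and $\beta$ through $g,\partial_2g,\dots,\partial_ng$. The equation with $a=\partial_1$ then takes the form
\[
\partial_1g=\ell(\partial_1)\,g+\mathcal G(x,g,\partial_2g,\dots,\partial_ng).
\]
So the jet of $g$ is determined by its restriction to $\{x_1=0\}$ and by the jet of the single function $\ell(\partial_1)$. This proves the claim.
\end{proof}

\subsection{Proof of Proposition \ref{free}}
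Let $g$ be as in Lemma \ref{jets} and let $(g,\theta)\in\cA$.

We first treat the growth condition. By reversibility, $\dim E^s=\dim E^u=n-1$. If the whole fibre $\cC_p$ over $p\in N$ annihilates $E^s$, then $\cV\oplus\re X=E^s\oplus\re X$ at $p$. If this happens at both $p$ and $\phi_t(p)$, then $\Phi_t\cC_p\subset\cC$, which is impossible for small $t\ne0$. So such points are isolated on each orbit and form a null set. Over any other point, the covectors annihilating $E^s$ lie in a proper subspace of the fibre. The same applies to $E^u$. Hence the growth condition holds almost everywhere.

Suppose now that a set of positive measure in $\cC$ returns to $\cC$. Locally, $\cC$ lies in a conic hypersurface transversal to the generator of $\Phi$. By the implicit function theorem and a countable covering, there is a $C^{r-1}$ function $\tau\ne0$ on an open cone in $\cC$, homogeneous of degree $0$, such that
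\[
D=\{\zeta:\ \Phi_{\tau(\zeta)}\zeta\in\cC\}
\]
has positive measure. Compose $\Phi_\tau$ with the fibrewise orthogonal projection onto the annihilator of $\cV\oplus\re X$. Near $D$ this gives a map
\[
\Psi(x,v,\xi)=(x',v',\xi')\in\cC,\qquad (x',v')=\phi_\tau(x,v),
\]
which equals $\Phi_\tau$ on $D$. Let $\cD_1$ be the tangent distribution to the fibres of $(x,v,\xi)\mapsto(x,\xi)$, and $\cD_2$ that of $(x,v,\xi)\mapsto(x,v)$.

A $C^q$ function has zero $q$-jet at each density point of its zero set. We write $\approx$ for equality of jets of high order at a point $\zeta_0$. Only a bounded number of differentiations occur below, so for large $r$ the order always exceeds $l$. Consider the three functions
\[
d\tau|_{\cD_2},\qquad x'-x,\qquad\text{the trace-free part of }(\partial_xx')^*g ,
\]
defined using an embedding of $M$ and a local trivialization of $\cC\to M$. Almost every $\zeta_0\in D$ has the following properties:
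\begin{itemize}
\item it is a density point of $D$;
\item it does not lie over a closed orbit, since there are only countably many of these;
\item each of the three functions is either nonzero at $\zeta_0$ or $\approx0$.
\end{itemize}
Fix such a point.

We have $\Psi\approx\Phi_\tau$. The map $\Phi_\tau$ is an immersion, so $\Psi$ is a local diffeomorphism of $\cC$ at $\zeta_0$. The tautological 1-form is $\Phi$-invariant, and its value on the generator of $\Phi$ is $\zeta(X)$, which vanishes on $\cC$. Hence
\begin{equation}\label{taut}
\xi'\cdot dx'\approx\xi\cdot dx .
\end{equation}
Take the exterior derivative and contract with a section $Y$ of $\cD_1$. Since $(x',\xi')$ is a submersion, we obtain
\begin{equation}\label{d1}
Y(x',\xi')\approx0\qquad\text{for }Y\in\cD_1 .
\end{equation}

\medskip
\noindent{\it Case 1: $d\tau|_{\cD_2}\approx0$.} Then $\tau\approx\tau_0(x,v)$ for some function $\tau_0$, and $Yx'\approx0$ for $Y\in\cD_1+\cD_2$. On a fibre of $\cC\to M$, the distribution $\cD_1+\cD_2$ is the kernel of $\xi\cdot dv$. The form $d\xi\wedge dv$ does not vanish on it, because $n\ge3$. So this distribution and its first brackets span the tangent space of the fibre.

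Therefore $x'\approx\psi(x)$ for a germ of map $\psi$. By \eqref{taut}, $\xi'\circ d\psi\approx\xi$. Varying $\xi$ shows that $d\psi$ is invertible.

Apply $X$ to the relation $\psi(\pi p)\approx\pi\phi_{\tau_0(p)}(p)$. This gives
\[
d\psi(v)\approx(1+X\tau_0)\,v' .
\]
If $\psi$ fixed the base point of $\zeta_0$, then $x'\approx x$, and so $v'=\pm v$ at $\zeta_0$. The plus sign gives a closed orbit. The minus sign makes $\phi_{\tau/2}(x,v)$ a fixed point of the flip. Both are impossible, so $\psi$ moves the base point.

Applying $X$ a second time shows that the tensor $B=\psi^*\nabla^w-\nabla^w$ satisfies $B(v,v)\wedge v\approx0$. This expression is cubic in $v$, so all its coefficients vanish to high order in $x$. Thus $\nabla^w$ and $\psi^*\nabla^w$ are projectively equivalent to order $l$. By the choice of $\zeta_0$, the metrics $g$ and $\psi^*g$ are either conformal to order $l$ or not proportional at the base point. This contradicts (ii) or (iii) of Lemma \ref{jets}.

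\medskip
\noindent{\it Case 2: $d\tau|_{\cD_2}\ne0$ at $\zeta_0$.} Choose a section $Y$ of $\cD_2$ with $Y\tau=1$. The map $(x',v')$ sends $Y$ to $X$. Restrict everything to the fibre of $\cC\to M$ through $\zeta_0$. By \eqref{d1}, $x'\approx\sigma(\xi)$ for a map $\sigma$ homogeneous of degree $0$, and then $d\sigma(Y\xi)\approx v'$.

Differentiating the last relation along $\cD_1$ shows that, at $\zeta_0$, the image of $d\sigma$ contains $v'$ and $dv'(\cD_1)$. These span $\ker\xi'$, because $d\Psi$ maps $\cD_1$ isomorphically onto $\cD_1$. So $\sigma$ has rank $n-1$ and parametrizes a hypersurface $S=\{\varrho=0\}$.

Regard $\varrho$ as a function on $N$. Applying $Y$ to $\varrho(x')\approx0$ gives
\[
(X\varrho)(x',v')\approx0,\qquad(X^2\varrho)(x',v')\approx0 .
\]
At $\zeta_0$, the differential of $(x',v')$ maps onto the tangent space of the sphere bundle $\{\varrho=X\varrho=0\}$ of $S$. Hence $X^2\varrho$ vanishes to high order along this sphere bundle at the image point. For $v$ tangent to $S$,
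\[
X^2\varrho=(\nabla^wd\varrho)(v,v)=(\nabla d\varrho)(v,v)+d\varrho(E)\,g(v,v).
\]
This is quadratic in $v$, so $S$ is umbilic to order $l$. This contradicts (i) of Lemma \ref{jets}.

\medskip
Both cases are impossible, so almost every covector in $\cC$ is free. \qed

\section{Final remarks and open problems}\label{sfinal}

We have not settled the basic question.

\medskip
{\it Is there an exceptional pair in some dimension $n\ge3$?}
\medskip

The metric of such a pair must lie in the meagre set left out by Theorem B. Our argument is by Baire category and gives no way of deciding whether a prescribed metric lies in that set. A more modest problem is to remove the restrictions on $E$ in Theorem C.

\medskip
{\it Does a generic smooth metric exclude all smooth exceptional fields?}
\medskip

By criterion $(*)$, it would be enough to bound exceptional fields in $H^m$ in terms of their low order data and the $C^{m+1}$ norm of the metric. In Theorem C(3) we obtained such a bound from two assumptions: that every covector in $\cC$ is free, and that $E$ is divergence-free. In general, Proposition \ref{free} provides only almost every covector, and the high frequencies of $E$ might concentrate on the remaining ones.

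\end{document}
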